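\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbf{E}}

\title{A short proof of the gap theorem for volumes of trades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two disjoint families of subsets of a finite set form a $[t]$-trade if they
cover each set of at most $t$ elements equally often; their common cardinality
is the volume of the trade. Krotov deduced a list of the admissible volumes
below $2^{t+1}+2^{t-1}$ from the theorems of Berlekamp--Sloane and
Kasami--Tokura--Azumi on Reed--Muller codes. We prove his theorem by induction
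on $t$, assuming only Fourier inversion and Parseval's identity on the binary
cube. The same argument gives the sharper list found by Ghorbani, Kamali,
Khosrovshahi, and Krotov, without the computer search used in their proof.
\end{abstract}

\section{Introduction}

A trade records which blocks are removed and which are added when one design is
turned into another with the same parameters. So a gap in the spectrum of
volumes of trades is also a gap in the possible distances between designs.
Hwang \cite{Hwang} and Frankl and Pach \cite{FP} showed that a nonempty
$t$-trade has volume at least $2^t$. Mahmoodian and Soltankhah \cite{MS} and
Khosrovshahi and Malik (see \cite{Khos}) conjectured that every volume below
$2^{t+1}$ differs from $2^{t+1}$ by a power of two. For trades without repeated
blocks, this was confirmed by Krotov \cite[Theorem~1]{Krotov}. He proved, more
generally, that every volume of a $[t]$-trade below $2^{t+1}+2^{t-1}$ occurs in
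the following list:
\begin{enumerate}
\item[(i)] $2^{t+1}-2^i$, \quad $0\le i\le t+1$;
\item[(ii)] $2^{t+1}+2^i$, \quad $\lceil\frac{t-1}2\rceil\le i\le t-2$;
\item[(iii)] $2^{t+1}+2^{t-1}-2^i$, \quad $0\le i\le t-1$;
\item[(iv)] $2^{t+1}+2^{t-1}-3\cdot2^i$, \quad $0\le i\le t-3$.
\end{enumerate}
(Here $t\ge1$ is understood; for $t=0$ the list would miss the volume $2$.)

The proof in \cite{Krotov} is a reduction. The union of the two families is a
word of a Reed--Muller code, and the list is read off from the theorem of
Berlekamp and Sloane \cite{BS} and from the classification by Kasami, Tokura,
and Azumi \cite{KTA}, continuing \cite{KT}, of the words of weight less than
$2.5$ times the minimum. The difficulty lies in these cited results. Later,
Ghorbani, Kamali, Khosrovshahi, and Krotov \cite{GKKK} showed that line (ii) can
be deleted and that the remaining volumes are attained. Their nonexistence proof
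uses the same classification together with a computer enumeration of small
trades. The weights behind line (i) can also be obtained from the much deeper
gap theorem for quadratic forms, see \cite{HOR}. We know of no earlier proof of
the whole list that avoids \cite{KTA}.

In this paper we give a direct proof of the theorem, with line (ii) deleted.
We keep the two families apart by giving them opposite signs. The Fourier
coefficients of the resulting function are multiples of $2^{t+1}$, and this has
two consequences for a trade of small volume. First, some hyperplane cuts it
into halves whose volumes differ by at most $2$. Second, if the halves are
unequal, then the trade or its larger half has a large Fourier coefficient,
which strongly restricts the volume. No classification of trades or codewords
is needed.

Induction by splitting a trade along one coordinate is classical (see, e.g.,
\cite[Sect.~3]{GKKK}); here all hyperplanes are allowed. The Fourier tools are
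also standard. Our divisibility condition is a form of the \emph{granularity}
of Gopalan et al.\ \cite{GOSSW}. For the spectrum of a restriction to a
hyperplane and for the spectral norm, whose submultiplicativity underlies
Lemma~\ref{l:near}, see \cite{GS,STV}. The closest work in method is that of
Xie, Xu, and Xu \cite{XXX}, who describe what we would call the nonnegative
$t$-functions of volume $2^{t+1}$. Like them, we count Fourier coefficients by
means of Parseval's identity and the inversion formula.

The notation is fixed in Section~\ref{s:def}. Section~\ref{s:prop} contains
three short lemmas, and the theorem is proved in Section~\ref{s:main}. In
Section~\ref{s:struct} we explain why line (ii) disappears once the signs are
taken into account.

\section{Definitions}\label{s:def}

Let $V=\{1,\dots,v\}$. We identify a subset $x$ of $V$ with its indicator
vector $(x_1,\dots,x_v)$, so that $2^V$ becomes the space $\mathbb F_2^v$.
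A \emph{$[t]$-trade} is a pair $\{T_0,T_1\}$ of disjoint subsets of $2^V$ such
that
\[
|\{x\in T_0: s\subseteq x\}|=|\{x\in T_1: s\subseteq x\}|
\qquad\text{whenever } s\subseteq V,\ |s|\le t .
\]
Its \emph{volume} is $|T_0|=|T_1|$. If all members of $T_0\cup T_1$ have size
$k$, this is the usual notion of a simple $t$-$(v,k)$ trade.

The symbol $\E$ denotes the average over $2^V$, and the \emph{density} of
$A\subseteq 2^V$ is $|A|/2^v$. We write $A+A=\{a+a':a,a'\in A\}$. For a real
function $f$ on $2^V$, let $\supp f=\{x:f(x)\ne0\}$ and
\[
\hat f(w)=\sum_x f(x)\chi_w(x),\qquad\text{where }\chi_w(x)=(-1)^{|w\cap x|}.
\]
The inversion formula and Parseval's identity read
\[
f(x)=\E_w\,\hat f(w)\chi_w(x),\qquad \sum_x f(x)^2=\E\,\hat f^{\,2}.
\]

Let $t\ge0$. We call $f:2^V\to\{0,1,-1\}$ a \emph{$t$-function} if its
\emph{spectrum}
\[
F=2^{-t-1}\hat f
\]
is integer-valued. Spectra are denoted by the corresponding capital letters.
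The \emph{volume} of $f$ is $\vol f=\frac12|\supp f|$. A point $x$ with
$f(x)=-1$ is \emph{negative}, and $\Neg f$ is the number of such points.
Clearly,
\begin{equation}\label{eq:neg}
\vol f=\Neg f+\tfrac12\hat f(0)=\Neg f+2^tF(0),
\end{equation}
so the volume is an integer. The triangle inequality and Parseval's identity
give
\begin{equation}\label{eq:F}
|F(w)|\le\frac{\vol f}{2^t}\quad\text{for all }w,
\qquad\qquad \E\,F^2=\frac{\vol f}{2^{2t+1}} .
\end{equation}

For $u\in2^V$, the \emph{halves of $f$ along $u$} are the two functions
$f^\pm=\frac12(1\pm\chi_u)f$ on $2^V$. Thus $f^\pm$ equals $f$ where
$\chi_u=\pm1$ and vanishes elsewhere. We allow $u=0$, in which case the halves
are $f$ and $0$. The \emph{imbalance} of $f$ along $u$ is
\[
b(u)=\vol f^+-\vol f^-=\tfrac12\sum_x f(x)^2\chi_u(x).
\]

\section{Properties of the $t$-functions}\label{s:prop}

The first two lemmas show that the $t$-functions include the $[t]$-trades and
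are suitable for induction. The third one finds a nearly even split.

\begin{lemma}\label{l:trade}
If $\{T_0,T_1\}$ is a $[t]$-trade, then the function $f$ equal to $1$ on $T_0$,
to $-1$ on $T_1$, and to $0$ elsewhere is a $t$-function of the same volume.
\end{lemma}
\begin{proof}
Expanding $\chi_w(x)=\prod_{i\in w}(1-2x_i)$, we get
\[
\hat f(w)=\sum_{s\subseteq w}(-2)^{|s|}\sum_{x\supseteq s}f(x).
\]
The terms with $|s|\le t$ vanish, and the others are multiples of $2^{t+1}$.
\end{proof}

\begin{lemma}\label{l:half}
Let $f$ be a $t$-function, $t\ge1$. Its halves along $u$ are $(t-1)$-functions
with spectra
\begin{equation}\label{eq:fold}
F^\pm(w)=F(w)\pm F(w+u),
\end{equation}
and
\begin{equation}\label{eq:b}
b(u)=2^{2t+1}\,\E_w\,F(w)F(w+u).
\end{equation}
If $|F|\le1$ everywhere and $b(u)\ne0$, then the spectrum of the half of larger
volume takes a value $\pm2$.
\end{lemma}
\begin{proof}
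Since $\chi_u\chi_w=\chi_{w+u}$, the Fourier transform of $f^\pm$ at $w$ is
$\frac12(\hat f(w)\pm\hat f(w+u))$. Division by $2^t$ gives \eqref{eq:fold}.
By \eqref{eq:F}, $\vol f^\pm=2^{2t-1}\E\,(F^\pm)^2$, and subtraction gives
\eqref{eq:b}. Now let $|F|\le1$. If $b(u)>0$, then $F(w)F(w+u)=1$ for some $w$,
and so $|F^+(w)|=2$. If $b(u)<0$, then $F(w)F(w+u)=-1$ for some $w$, and so
$|F^-(w)|=2$.
\end{proof}

From now on, a half of a $t$-function is always regarded as a
$(t-1)$-function, with the spectrum \eqref{eq:fold}.

\begin{lemma}\label{l:near}
Let $f$ be a $t$-function of volume $n$, $t\ge1$.
\begin{enumerate}
\item[\rm(a)] If $n<2^{t+1}$, then $|b(u)|\le1$ for some $u$.
\item[\rm(b)] If $25\le n<2^{t+1}+2^{t-1}$, then $|b(u)|\le2$ for some $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $F$ is integer-valued, $|F|\le F^2$. So \eqref{eq:b} and \eqref{eq:F} yield
\[
\E\,|b|\le2^{2t+1}(\E\,|F|)^2\le2^{2t+1}(\E\,F^2)^2
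=\frac12\Bigl(\frac n{2^t}\Bigr)^2 .
\]
In case (a) this is less than $2$, which suffices because $b$ is
integer-valued.

In case (b) we have $\E\,|b|<25/8$. Suppose that $|b|\ge3$ everywhere. Then
$(|b|-3)(n-|b|)\ge0$, that is, $(n+3)|b|\ge b^2+3n$. Parseval's identity for
$f^2$ gives $\E\,b^2=n/2$. Hence
\[
\E\,|b|\ge\frac72\cdot\frac n{n+3}\ge\frac72\cdot\frac{25}{28}=\frac{25}8,
\]
a contradiction.
\end{proof}

\section{The main result}\label{s:main}

\begin{theorem}\label{th}
Let $t\ge1$. Every volume of a $t$-function, and in particular of a
$[t]$-trade, that is smaller than $2^{t+1}+2^{t-1}$ is one of the numbers
\begin{enumerate}
\item[\rm(i)] $2^{t+1}-2^i$, \quad $0\le i\le t+1$;
\item[\rm(iii)] $2^{t+1}+2^{t-1}-2^i$, \quad $0\le i\le t-1$;
\item[\rm(iv)] $2^{t+1}+2^{t-1}-3\cdot2^i$, \quad $0\le i\le t-3$.
\end{enumerate}
\end{theorem}

The labels are those of the list in the introduction, so the theorem contains
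\cite[Theorem~1]{Krotov}. We first treat the volumes below $2^{t+1}$, then the
functions whose spectrum takes a value $\pm2$, and finally the general case.
Powers of two include $2^0=1$.

\begin{lemma}\label{l:small}
Let $f$ be a $t$-function, $t\ge0$. If $\vol f<2^{t+1}$, then
$\vol f=2^{t+1}-2^i$ for some $i\in\{0,\dots,t+1\}$.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$ the volume is $0$ or $1$, as required. Let
$t\ge1$. By Lemma~\ref{l:near}(a), there is $u$ with $|b(u)|\le1$. If $b(u)=0$,
apply the induction hypothesis to a half along $u$ and double its volume.

Let $|b(u)|=1$. By \eqref{eq:F} we have $|F|\le1$, so the spectrum of the larger
half takes a value $\pm2$ by Lemma~\ref{l:half}. By \eqref{eq:F} again, this
half has volume at least $2^t$. The other half then has volume at least
$2^t-1$, and so $\vol f=2^{t+1}-1$.
\end{proof}

Define the \emph{deficit} of a $t$-function $f$ as $2^{t+1}+2^{t-1}-\vol f$.
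It is the sum of the deficits of the two halves of $f$ along any $u$.

\begin{lemma}\label{l:two}
Let $f$ be a $t$-function of deficit $\delta$, where $t\ge2$ and
$0<\delta<2^{t-1}$. Assume that $F$ takes a value $\pm2$, and put $S=\supp F$.
Then
\begin{enumerate}
\item[\rm(a)] $\delta$ is a power of two;
\item[\rm(b)] if $S+S=2^V$, then $\delta=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=2^{t-1}$, so that $\vol f=5q-\delta$ and, by \eqref{eq:F}, $|F|\le2$.
Multiplying $f$ by $\pm\chi_w$ translates $F$ by $w$, up to sign, and changes
neither $\delta$ nor $S+S$. So we may assume that $F(0)=2$. Then
\eqref{eq:neg} gives
\[
\Neg f=q-\delta,\qquad 0<\Neg f<q .
\]
We will find a half of $f$ that contains all the negative points and is covered
by Lemma~\ref{l:small}.

For $w\in S$, put $L_w=\{x:F(w)\chi_w(x)<0\}$. Let $f_w$ be the half of $f$
along $w$ that equals $f$ on $L_w$ and $0$ elsewhere, and let $m_w=\Neg f_w$.
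By \eqref{eq:fold} and \eqref{eq:neg},
\[
F_w(0)=2-|F(w)|,\qquad \vol f_w=m_w+qF_w(0)<2q .
\]
By Lemma~\ref{l:small}, $\vol f_w$ has the form $2q-2^i$; in particular, it is
$0$ or at least $q$. Therefore $f_w=0$ if $|F(w)|=2$. The rest of $S$ is the set
$W=\{w:F(w)\text{ is odd}\}$. Using \eqref{eq:F} for the last inequality, we
have
\begin{equation}\label{eq:W}
q-m_w\text{ is a power of two},\quad F_w(0)=1,\quad |F_w|\le1
\qquad(w\in W).
\end{equation}

\medskip\noindent
($*$) \emph{Every negative point $p$ lies in $L_w$ for more than half of all
$w\in W$.}

By the inversion formula, $\sum_wF(w)\chi_w(p)<0$. The terms with $|F(w)|=2$
are positive, because $f_w=0$ implies $p\notin L_w$. A term with $w\in W$
equals $-1$ if $p\in L_w$ and $1$ otherwise. This proves ($*$).

\medskip
In particular, $m_w>0$ for some $w\in W$. Fix $u\in W$ with $m_u$ largest, and
write $m_u=q-2^k$; then $2^k\le q/2$. By \eqref{eq:W} and the choice of $u$,
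every $m_w$, $w\in S$, is a multiple of $2^k$.

\medskip\noindent
($**$) \emph{For more than half of all $w\in W$, we have $w+u\notin W$.}

By \eqref{eq:fold}, $F_u(w)$ is odd if and only if exactly one of $w$, $w+u$
lies in $W$. Since $|F_u|\le1$, the set of such $w$ has density
\[
\E\,F_u^2=\frac{\vol f_u}{2q^2}=\frac{2q-2^k}{2q^2}\ge\frac3{4q}.
\]
By the symmetry $w\leftrightarrow w+u$, the set $\{w\in W:w+u\notin W\}$ has
density at least $3/(8q)$. The density of $W$ is at most
$\E\,F^2=\vol f/(8q^2)<5/(8q)$. This proves ($**$).

\medskip\noindent
(a) Suppose that some negative point $p$ lies outside $L_u$. By ($*$) and
($**$), there is $w\in W$ with $p\in L_w$ and $w+u\notin W$. Then
$F_w(u)=F(u)\pm F(u+w)$ is odd, so $F_w(u)=\pm1$ by \eqref{eq:W}.

The halves of $f_w$ along $u$ are $(t-2)$-functions whose spectra at $0$ are
$1\pm F_w(u)$. So one of these halves, $g$, has $G(0)=0$, and then
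$\vol g=\Neg g\le m_w\le q-2^k$. By Lemma~\ref{l:small}, $\Neg g=q-2^j$ for
some $j\ge k$. Thus $\Neg g$ and $m_w-\Neg g$, the numbers of negative points
of the two halves, are both multiples of $2^k$. One of them counts the negative
points in $L_w\setminus L_u$, which include $p$, so it is at least $2^k$. Hence
$\Neg f\ge m_u+2^k=q$, a contradiction.

Therefore $L_u$ contains all the negative points, and $\delta=q-m_u=2^k$.

\medskip\noindent
(b) Recall that $\delta=2^k$ divides $q/2$ and every $m_w$, and hence every
$\vol f_w$. Let $w\in S$, and let $g$ be a half of $f_w$ along an arbitrary
vector. As $g$ is a $(t-2)$-function, \eqref{eq:neg} gives
\begin{equation}\label{eq:cong}
\vol g\equiv\Neg g\pmod\delta .
\end{equation}
Since $\vol f_w\le2q-\delta$, the smaller of $\vol g$ and $\vol f_w-\vol g$ is
at most $q-\delta/2$. By Lemma~\ref{l:small}, it equals $q-2^j$ with
$2^{j+1}\ge\delta$. In either case $\delta$ divides $2\vol g$, and so, by
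\eqref{eq:cong}, $\delta$ divides $2\Neg g$.

Now take any $z\in2^V$ and write $z=w+w'$ with $w,w'\in S$. The symmetric
difference of $L_w$ and $L_{w'}$ is $\{x:F(w)F(w')\chi_z(x)<0\}$, which is one
of the two sets $\{x:\chi_z(x)=\pm1\}$. It contains $m_w+m_{w'}-2\Neg g$
negative points, where $g$ is the half of $f_w$ along $w'$ corresponding to
$L_{w'}$. This number is a multiple of $\delta$, and so is $\Neg f$. Thus, in
each of the two sets $\{x:\chi_z(x)=\pm1\}$, the number of negative points is a
multiple of $\delta$.

All these points lie in $L_u$. So, by \eqref{eq:cong}, the volumes of the two
halves of $f_u$ along $z$ are multiples of $\delta$. Their sum $2q-\delta$ is
an odd multiple of $\delta$, and therefore they differ by at least $\delta$.
This holds for every $z$, and Lemma~\ref{l:near}(a), applied to the
$(t-1)$-function $f_u$, gives $\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th}]
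By Lemmas~\ref{l:trade} and~\ref{l:small}, it remains to consider a
$t$-function $f$ of deficit $\delta$ with $1\le\delta\le2^{t-1}$ and to show
that $\delta=2^i$ or $\delta=3\cdot2^i$ for some $i\ge0$. The upper bounds on
$i$ in (iii) and (iv) then follow from $\delta\le2^{t-1}$.

We use induction on $t$. The claim is trivial if $\delta\le4$ or
$\delta=2^{t-1}$, which covers $t\le3$. So let $5\le\delta<2^{t-1}$; then
$t\ge4$ and $\vol f>32$. If $b(u)=0$ for some $u$, then the halves along $u$
have deficit $\delta/2$, and the induction hypothesis applies. If $F$ takes a
value $\pm2$, then Lemma~\ref{l:two}(a) applies. Since $|F|\le2$ by
\eqref{eq:F}, we are left with the case where $|F|\le1$ and $b$ has no zeros.
Then \eqref{eq:b} shows that $S=\supp F$ satisfies $S+S=2^V$.

By Lemma~\ref{l:near}(b), there is $u$ with $|b(u)|\in\{1,2\}$. Let $g$ be the
larger and $h$ the smaller half of $f$ along $u$. Their deficits
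$\delta_g=\frac12(\delta-|b(u)|)$ and $\delta_h=\frac12(\delta+|b(u)|)$ are
integers, so
\[
2\le\delta_g<\delta_h\le2^{t-2}.
\]
By Lemma~\ref{l:half}, $G$ takes a value $\pm2$. So Lemma~\ref{l:two} applies
to the $(t-1)$-function $g$. By part (a), $\delta_g$ is a power of two. By part
(b), since $\delta_g\ne1$, the support of $G$ does not include $S$. Choose
$w\in S$ with $G(w)=0$. By \eqref{eq:fold}, $G+H=2F$, whence $H(w)=\pm2$.
Therefore $\delta_h$ is a power of two as well: either it equals $2^{t-2}$, or
Lemma~\ref{l:two}(a) applies to $h$.

Thus $\delta_g$ and $\delta_h$ are distinct powers of two, both at least $2$,
that differ by at most $2$. They are $2$ and $4$, and $\delta=6=3\cdot2$.
\end{proof}

\section{On the role of the signs}\label{s:struct}

Theorem~\ref{th} does not reprove the results of \cite{BS,KTA} for arbitrary
Reed--Muller codewords, because not every codeword is the support of a
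$t$-function. For example, let $3\le\nu\le(t+3)/2$, and consider the set of ones
of the polynomial
\begin{equation}\label{eq:quad}
y_1y_2+y_3y_4+\dots+y_{2\nu-1}y_{2\nu}+a
\end{equation}
on an affine subspace of $2^V$ with coordinates $y_1,\dots,y_{t+3}$. Half of its
cardinality is $2^{t+1}-(-1)^a\,2^{t+1-\nu}$. For $a=1$, these are exactly the
numbers in line (ii). For $a=0$, these sets are the unitrades of type (B) of
\cite{Krotov}, where it was asked whether they can be split into trades. The
answer, given in \cite{GKKK} with the help of a computation, is negative. Our
setting yields a short proof of this as well.

\begin{proposition}\label{p:rank}
If the support of a $t$-function $f$ lies in an affine subspace of dimension
$t+1+d$, where $1\le d\le t+1$, then $\vol f$ is a multiple of $2^{t+1-d}$.
\end{proposition}
\begin{proof}
Identify the subspace affinely with $\mathbb F_2^{t+1+d}$. Up to sign, each of
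its characters is the restriction of some $\chi_w$, so the restriction of $f$ is
again a $t$-function. Hence we may assume that $v=t+1+d$. By \eqref{eq:F},
$\vol f=2^{t-d}\sum_wF(w)^2$. The last sum has the same parity as
$\sum_wF(w)=2^df(0)$, so it is even.
\end{proof}

For $d=2$, the volume must be a multiple of $2^{t-1}$. So no set of the form
\eqref{eq:quad} is the union $T_0\cup T_1$ for a $[t]$-trade $\{T_0,T_1\}$.

Finally, like the theorem in \cite{Krotov}, our results concern trades without
repeated blocks. This assumption enters through the identity $f^2=|f|$, which
allows Parseval's identity to measure the volume.

\end{document}
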